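\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Mean values of long Dirichlet polynomials without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Riemann hypothesis we compute the moments over $[T,2T]$ of the Dirichlet series of $\log\zeta(\frac12+it)$, truncated sharply at any length $X\ge T^\epsilon$. Fixed moments are Gaussian precisely when $X=o(T^2(\log T)^2\log\log T)$. This removes the weights from a theorem of Heap. We also obtain Gaussian $2k$th moments throughout the range $k=o(\log\log T)$ for a class of weights containing Heap's, for every sharp truncation up to $T^{1-\epsilon}$, and for almost all sharp truncations up to $T^2$.
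\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about the value distribution of the Riemann zeta function comes from the moments of
\[
P_X(t)=\sum_{2\le n\le X}\frac{\Lambda(n)}{n^{1/2+it}\log n}
\qquad\text{and}\qquad
P(t;V)=\sum_{n\ge2}\frac{\Lambda(n)V(\log n)}{n^{1/2+it}\log n}.
\]
The mean value theorem of Montgomery and Vaughan \cite{MV} evaluates the $2k$th moment of $P_X$ over $[T,2T]$ when $X^k\le T$. For longer sums, a direct treatment of the off-diagonal terms calls for strong conjectures of Hardy--Littlewood type.

Heap \cite{Heap} found a way around these conjectures on the Riemann hypothesis (RH). Write $L=\log\log T$. Let $V$ be a bounded, even, real weight supported in $[-\log X,\log X]$. Suppose that its Fourier transform decays to order $m\ge2$ on horizontal lines and satisfies
\begin{equation}\label{conc}
\widehat V(y/\log X)\ll\frac{\log X}{1+y^2}.
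\end{equation}
Heap showed that for $X\le T^{2m}$ and small fixed $\theta>0$,
\begin{equation}\label{heap}
\frac1T\int_T^{2T}|P(t;V)|^{2k}dt=k!\bigg(\sum_{p\le T^{\theta/k}}\frac{V(\log p)^2}{p}\bigg)^k+O\big((Ck)^{4k}L^{k-1/2}\big),
\end{equation}
with similar formulae for the real and imaginary parts. The error term limits $k$ to $O(\log L/\log\log L)$. Condition \eqref{conc} excludes $P_X$ itself, and the problem of removing the weights is raised in \cite{Heap}. Our first result solves it.

Throughout, $0<\epsilon\le1/2$ is fixed, $T$ is large, $\F$ stands for $\Re$ or $\Im$, and $c_k=(2k)!/(4^k\Gamma(k+1))$.

\begin{thm}\label{T1}
Assume RH. Uniformly for $T^\epsilon\le X\le T^2(\log T)^2$ and $k\le L^{1/3}$ we have
\begin{align*}
\frac1T\int_T^{2T}|P_X(t)|^{2k}dt&=k!\,L^k\big(1+O(k^3/L)\big)&&(k\in\N),\\
\frac1T\int_T^{2T}(\F P_X(t))^{2k}dt&=c_kL^k\big(\one_{k\in\N}+O(k^3/L)\big)&&(k\in\tfrac12\N).
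\end{align*}
\end{thm}

For fixed $k$ the error is $O(L^{k-1})$, which is the effect of changing $L$ by a constant. Shortly beyond this range of $X$ the pole of $\zeta(s)$ takes over, and we can follow the transition.

\begin{thm}\label{T2}
Assume RH, fix $k\in\N$ and put $\lambda=\sqrt X/(T\log X)$. As $T\to\infty$, uniformly for all $X\ge T^\epsilon$,
\[
\frac1T\int_T^{2T}|P_X(t)|^{2k}dt\sim\sum_{j=0}^k\binom kj^2(k-j)!\,L^{k-j}\lambda^{2j}\int_1^2\frac{dx}{x^{2j}}.
\]
In particular, the moment is asymptotic to $k!L^k$ if and only if $X=o(T^2(\log T)^2L)$.
\end{thm}

We next consider larger $k$. Let
\[
M(t;V)=\int_1^\infty V(u)e^{(1/2-it)u}\frac{du}u .
\]
We call a weight $V(u)=v(u/\log X)$, with $16\le X\le T^{O(1)}$, \emph{admissible} if
\begin{enumerate}
\item[(i)] $v:[0,\infty)\to\R$ is absolutely continuous, $v(0)=1$, $v=0$ on $[1,\infty)$, and $\int|v'|^2\ll1$;
\item[(ii)] $M(t;V)\ll1$ for $t\in[T,2T]$.
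\end{enumerate}
For $X\le T^2$, (ii) follows from (i) on integrating by parts. Heap's weights, normalised so that $V(0)=1$, are admissible. Indeed \eqref{conc} gives (i) by Plancherel's theorem, and (ii) is the bound for the polar term which his decay condition supplies for $X\le T^{2m}$.

For a function $P$ on $[T,2T]$ and $k\in\frac12\N$, let $\eta_k(P;L)$ be the largest of the relative errors
\[
\bigg|\frac1{k!L^kT}\int_T^{2T}|P|^{2k}dt-1\bigg|,\qquad
\bigg|\frac1{c_kL^kT}\int_T^{2T}(\F P)^{2k}dt-\one_{k\in\N}\bigg|,
\]
where the first is omitted if $k\notin\N$.

\begin{thm}\label{T3}
Assume RH. There is a constant $c>0$, depending only on $\epsilon$ and the constants in the definition of admissibility, such that the following hold uniformly in $k\in\frac12\N$.
\begin{enumerate}
\item[(a)] If $V$ is admissible and $k\le c\log\log X$, then
\[\eta_k(P(\cdot\,;V);\log\log X)\ll k/\log\log X.\]
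\item[(b)] If $T^\epsilon\le X\le T^{1-\epsilon}$ and $k\le cL$, then $\eta_k(P_X;L)\ll k/L$.
\item[(c)] If $k\le cL$, then $\int_\epsilon^2\eta_k(P_{T^\alpha};L)\,d\alpha\ll k/L$.
\end{enumerate}
\end{thm}

With these main terms the error in (a) is best possible, and so is the resulting asymptotic range $k=o(\log\log X)$. This is because the pairs $(v(x),X)$ and $(v(2x),X^2)$ define the same polynomial.

The range $k=o(L)$ corresponds to deviations of size $o(L)$. For such deviations Radziwi\l\l{} \cite{Rad} conjectured, and Hagen and Heap \cite{HH} have recently proved, that $\log|\zeta(\frac12+it)|$ has Gaussian upper tails. The prime sums in those works have length $T^{o(1)}$. For lower tails just off the critical line see Bui, Florea and Heycock \cite{BFH}.

Behind Theorem \ref{T1} is the fact that the long partial sums are all close to one another simultaneously.

\begin{thm}\label{T4}
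Assume RH. There is $c=c(\epsilon)>0$ such that for all $y\ge0$,
\[
\frac1T\operatorname{meas}\Big\{t\in[T,2T]:\max_{T^\epsilon\le X\le T^2(\log T)^2}|P_X(t)-P_T(t)|>y\Big\}\ll e^{-cy}.
\]
\end{thm}

\begin{cor}\label{BV}
Assume RH and fix $k\in\N$. Let $V$ be real, of total variation $O(1)$, and zero for $u>2\log(T\log T)$. Then, with $\sigma^2=\sum_pV(\log p)^2/p$,
\[
\frac1T\int_T^{2T}|P(t;V)|^{2k}dt=k!\,\sigma^{2k}+O_k\big((1+\sigma)^{2k-2}\big).
\]
\end{cor}

The proofs start from Heap's observation that a long sum differs from a short one by a sum over zeros which should be bounded on average. For a sharp cut-off, a zero contributes about $1/(|\gamma-t|\log X)$, and absolute values are too wasteful. We instead view the sum over zeros as a partial Fourier integral of a smoothed sum and apply the Carleson--Hunt theorem; see \cite{HS} for an earlier use of that theorem with Dirichlet series. To bound the $q$th moment we first cut the range of $\log n$ into about $q$ windows, each of which contributes $O(1)$ in $L^q$. Our error terms improve on \eqref{heap} because the term linear in the long part can be evaluated by orthogonality.

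For Theorem \ref{T3} we prove similar bounds with respect to measures $|D(t)|^2dt$, where $D$ is a short polynomial. We combine these with the truncated exponentials of Radziwi\l\l{} \cite{Rad}, Harper \cite{Ha} and Radziwi\l\l--Soundararajan \cite{RS}.

We have not obtained the asymptotic formula for all $k=o(L)$ at each individual $X>T^{1-\epsilon}$. For such $X\le T^2(\log T)^2$, Theorems \ref{T3}(b) and \ref{T4} do show that the $2k$th root of the moment is $(k!L^k)^{1/2k}+O(k)$ in this whole range. We also note that a proof of RH was announced in November 2026 (see \cite{Banks}). We do not rely on it, but if it is accepted then all our results are unconditional.

\section{Short polynomials and the random model}

We write $\ell=\log T$, $\E f=\frac1T\int_T^{2T}f\,dt$ and $\|f\|_q=(\E|f|^q)^{1/q}$. Constants may depend on $\epsilon$ and on the constants attached to the weight, but not on $q$, nor on $k$ unless $k$ is said to be fixed. In \emph{the model}, the $p^{-it}$ are replaced by independent random variables uniform on the unit circle, and $\E^*$ denotes expectation.

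Fix a smooth non-increasing $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Put $\chi_h(u)=\chi(u/h)$ and, for the weight $V$ under discussion,
\[
S_h(t)=\sum_p\frac{V(\log p)\chi_h(\log p)}{p^{1/2+it}}.
\]
For the sharp sums $P_X$ we always have $X\ge T^\epsilon$ and $h\le\epsilon\ell$, so that $S_h$ does not depend on $X$.

Let $0\le d_p\le p^{-1/2}$, with finitely many $d_p$ non-zero. Let $D(t)$ be a Dirichlet polynomial of length at most $T^{\epsilon/2}$ whose coefficients are bounded in modulus by those of $\exp(\sum d_pp^{-it})$. We call the measure
\[
d\mu=e^{-\sum d_p^2}|D(t)|^2\,dt/T
\]
on $[T,2T]$ a \emph{tilt}, and write $\|\cdot\|_{q,\mu}$ for its $L^q$ norm. The measure $dt/T$ is an example.

\begin{lem}\label{tilt}
A tilt $\mu$ has mass $O(1)$. If $m\in\N$, $x^m\le T^{1-\epsilon/2}$, $|a_p|\le1$ and $s=\sum_{p\le x}|a_p|/p$, then
\[
\Big\|\sum_{p\le x}\frac{a_p}{p^{1/2+it}}\Big\|_{2m,\mu}\ll s+\sqrt{ms},\qquad
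\Big\|\sum_{p^2\le x}\frac{a_p}{p^{1+2it}}\Big\|_{2m,\mu}\ll m.
\]
The same holds in the model, with no restriction on $x$.
\end{lem}

\begin{proof}
Let $Q$ be either polynomial. Form $Q^+(G)$ by replacing $a_p$ with $|a_p|$ and the $p^{-it}$ with independent standard complex Gaussians $G_p$. Since $DQ^m$ has length at most $T$, its mean square is $\ll$ the sum of the squared moduli of its coefficients \cite{MV}. In the model this holds for any length. Distinct monomials in the $G_p$ are orthogonal and have norm at least $1$. Hence
\[
\int|Q|^{2m}d\mu\ll e^{-\sum d_p^2}\,\mathbf E\Big[\big|e^{\sum d_pG_p}\big|^2|Q^+(G)|^{2m}\Big]=\mathbf E|Q^+(G+d)|^{2m},
\]
on completing the square in the Gaussian density. Taking $m=0$ bounds the mass. In the first case $Q^+(G+d)$ is Gaussian, with mean and variance at most $s$. In the second it is a quadratic polynomial in Gaussians with bounded $L^2$ norm, so its $L^{2m}$ norm is $O(m)$ by hypercontractivity \cite[Theorem 5.10]{Jan}.
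\end{proof}

As the mass is bounded, $\|f\|_{q,\mu}\ll\|f\|_{q',\mu}$ for $1\le q\le q'$. We may therefore take $q$ to be an even integer when proving upper bounds. If $V$ is bounded and supported in $[0,O(\ell)]$, the lemma with $s\ll\log(2\ell/h)$ gives
\begin{equation}\label{modeltail}
\|P(\cdot\,;V)-S_h\|_{q,\mu}\ll q+\ell/h\qquad(0<h\le\ell)\quad\text{in the model}.
\end{equation}
Our main task is to prove the same bound for the average over $t$.

\begin{lem}\label{transfer}
Let $W=\sum_{m,m'\le T^{1/10}}w_{m,m'}(m/m')^{-it}$ with $\sum|w_{m,m'}|\le T^{1/10}$. Let $B$ be a Dirichlet polynomial of length $T^{O(1)}$, with bounded coefficients and $\|B\|_2\le T^{1/20}$. Then
\[
\E[WB]=\E^*[WB]+O(T^{-1/10}),
\]
and likewise with $\overline B$ in place of $B$.
\end{lem}

\begin{proof}
Take a smooth $0\le\Phi\le1$ supported in $[T,2T]$, equal to $1$ on $[T+\sqrt T,2T-\sqrt T]$, with $\Phi^{(i)}\ll_iT^{-i/2}$. By Cauchy--Schwarz, inserting $\Phi$ changes $\E[WB]$ by $O(T^{1/10-1/4+1/20})$. Now expand $WB$. If $mn\ne m'$ then $|\log(mn/m')|\gg T^{-1/10}$, so repeated integration by parts shows that these terms total $O(1/T)$. The terms $mn=m'$ give $\E^*[WB]+O(T^{1/10-1/2})$. The last assertion follows by conjugation.
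\end{proof}

\begin{lem}\label{model}
Let $V$ be real, bounded and of bounded support. Put $P=P(\cdot\,;V)$ and $\sigma^2=\sum_pV(\log p)^2/p$. If $|z|,|w|\le r$ and $r$ is sufficiently small, then
\[
\E^*e^{zP+w\overline P}=\exp\big(zw\sigma^2+O(r^2)\big)=e^{zw\sigma^2}+O\big(r^2e^{|z+\overline w|^2\sigma^2/4}\big).
\]
\end{lem}

\begin{proof}
Let $Y_p$ be the contribution to $P$ of the powers of $p$. These are independent, with $Y_p\ll p^{-1/2}$, $\E^*Y_p=\E^*Y_p^2=0$ and $\E^*|Y_p|^2=V(\log p)^2/p+O(p^{-2})$. Thus
\[
\E^*e^{zY_p+w\overline{Y_p}}=1+zwV(\log p)^2/p+O(r^2p^{-3/2}).
\]
Multiply over $p$, and note that $\Re(zw)\le|z+\overline w|^2/4$.
\end{proof}

\begin{lem}\label{cauchy}
Let $k\in\frac12\N$, $\cL>0$ and $r=\sqrt{k/\cL}$. Suppose that
\begin{equation}\label{mgf}
\E e^{zP+w\overline P}-e^{zw\cL}\ll r^2e^{|z+\overline w|^2\cL/4}
\end{equation}
whenever $|z|=|w|=r$. Then $\eta_k(P;\cL)\ll k/\cL$. The same holds in the model.
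\end{lem}

\begin{proof}
We use $\int_0^{2\pi}e^{k\cos^2\theta}d\theta\ll e^k/\sqrt k$. Cauchy's formula for the coefficient of $z^kw^k$ gives
\[
\E|P|^{2k}-k!\cL^k\ll k!^2r^{2-2k}e^k/\sqrt k\ll r^2k!\cL^k.
\]
Taking $z=w=\xi/2$, or $z=-w=\xi/2i$, we get $\E e^{\xi\F P}=e^{\xi^2\cL/4}+O(r^2e^{(\Re\xi)^2\cL/4})$ on $|\xi|=2r$. Hence
\[
\E(\F P)^{2k}-\one_{k\in\N}c_k\cL^k\ll(2k)!\,(2r)^{-2k}r^2e^k/\sqrt k\ll r^2c_k\cL^k.\qedhere
\]
\end{proof}

\section{Explicit formulae}

From now on we assume RH. Sums over ordinates $\gamma$ of zeros are taken with multiplicity. For real $t$ and $h>0$ put
\[
N_h(t)=\sum_{T/2\le\gamma\le3T}\frac1{1+h^2(\gamma-t)^2}.
\]
There are $O(\log(2+|y|))$ ordinates in $[y,y+1]$, so
\begin{equation}\label{Ntriv}
N_h(t)\ll\ell+\ell/h\quad(t\in\R),\qquad N_h(t)\ll\ell/h\quad(t\notin[T/4,4T]).
\end{equation}

\begin{lem}\label{zeros}
For $h>0$, $q\ge2$, $y\in\R$ and any tilt $\mu$,
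\[
\|N_h(\cdot+y)\|_{q,\mu}\ll\ell/h+q/\log q.
\]
\end{lem}

\begin{proof}
Selberg's inequality \cite[\S14.21]{Tit} states that for $t>2$, $4\le x\le t^2$ and $\beta=1/\log x$,
\[
\sum_\gamma\frac{\beta}{\beta^2+(\gamma-t)^2}\ll\log t+\Big|\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{1/2+\beta+it}}\Big|,
\]
where $0\le\Lambda_x\le\Lambda$ does not depend on $t$. As in \cite{Sound}, we choose $x$ according to the size of the deviation. Let $K\ge\max(4,\ell/h)$, so that $N_h\le N_{\ell/K}$.

If $K\ge\ell/2$ then $N_{\ell/K}\ll K$ by \eqref{Ntriv}. Otherwise take $x=T^{1/K}$ and bound the higher prime powers trivially. Together with \eqref{Ntriv} this gives, for all real $t$,
\[
N_{\ell/K}(t)\ll K+\Big|\sum_{p\le x^2}\frac{a_p}{p^{1/2+it}}\Big|,\qquad0\le a_p\le\frac{\log p}{2\log x}.
\]
Apply Lemma \ref{tilt} to the coefficients $a_pp^{-iy}$, with $m=\lfloor K/4\rfloor$ and $s\ll1$. Chebyshev's inequality gives
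\[
\mu\{t:N_h(t+y)>CK\}\le(m/K^2)^m\le K^{-K/8}.
\]
We integrate this against $qK^{q-1}dK$ and use $\sup_{K\ge4}K^{q-K/16}\le(Cq/\log q)^q$.
\end{proof}

For $V$ compactly supported in $[1,\infty)$ define
\[
\widetilde V(y)=\int V(u)e^{iyu}\frac{du}u,\qquad Z(t;V)=\sum_{T/2\le\gamma\le3T}\widetilde V(\gamma-t).
\]
If $V$ is smooth, the classical explicit formula reads
\begin{equation}\label{EF}
P(t;V)=M(t;V)-\sum_\gamma\widetilde V(\gamma-t)+O\Big(\int|V(u)|e^{-2u}du\Big),
\end{equation}
the last term coming from the trivial zeros. We call $\gamma\notin[T/2,3T]$ \emph{distant}. The maximum of $|\widetilde V|$ on a unit interval is at most the integral of $|\widetilde V|+|\widetilde V'|$ over it. By Cauchy--Schwarz and Plancherel, the distant zeros therefore contribute, for $t\in[T,2T]$,
\begin{equation}\label{distant}
\ll\int_{|y|\ge T/3}(|\widetilde V|+|\widetilde V'|)\log|y|\,dy\ll\frac\ell{\sqrt T}\big(\|(V(u)/u)'\|_{L^2(\R)}+\|V'\|_{L^2(\R)}\big).
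\end{equation}
By approximation, \eqref{EF} and \eqref{distant} extend to absolutely continuous $V$ with $V'\in L^2$.

Suppose next that $\delta\ll\ell$, and that $V$ is smooth and supported in an interval of length $O(\delta)$ in $[\epsilon\ell/2,\infty)$, with $V^{(i)}\ll\delta^{-i}$ for $i\le2$. Integrating by parts twice gives
\begin{equation}\label{window}
\widetilde V(y)\ll\frac{\delta/\ell}{1+\delta^2y^2},\qquad Z(t;V)\ll\frac\delta\ell N_\delta(t)\qquad(t\in\R).
\end{equation}

\begin{prop}\label{smooth}
If $V$ is admissible, $0<h\le\ell$, $q\ge2$ and $\mu$ is a tilt, then
\[
\|P(\cdot\,;V)-S_h\|_{q,\mu}\ll q+\ell/h.
\]
\end{prop}

\begin{proof}
We may assume that $h\ge2$, since $S_h\ll1$ for $h\le2$, and that $q\ge\ell/h$ is even. Up to $O(1)$, the difference $P(t;V\chi_h)-S_h$ is a sum over squares of primes. Those with $p^2\le T^{1/q}$ have norm $O(q)$ by Lemma \ref{tilt}, and the rest are trivially $O(\log q)$.

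It remains to treat $U=V(1-\chi_h)$. Integration by parts gives $M(t;V\chi_h)\ll1$, so $M(t;U)\ll1$ by (ii). Thus $P(t;U)=-Z(t;U)+O(1)$ by \eqref{EF} and \eqref{distant}. With $h_i=2^ih$, write $U=\sum_{i\ge0}U_i$, where $U_i=V\cdot(\chi_{2h_i}-\chi_{h_i})$. Only the $O(\log q)$ indices with $h_i\le2\log X$ occur.

We have $\widetilde U_i(y)=\widehat g(h_iy)$, where
\[
g(x)=V(h_ix)\frac{\chi(x/2)-\chi(x)}x,\qquad\widehat g(y)=\int g(x)e^{ixy}dx.
\]
The function $g$ is supported in $[\frac12,2]$, and $\int|g|^2+|g'|^2\ll1$ by (i). Hence the numbers $e_m=\max_{|y-m|\le1/2}|\widehat g(y)|$ satisfy $\sum_{m\in\mathbb Z}e_m\le\int|\widehat g|+|\widehat g\,'|\ll1$. Grouping the zeros by the integer nearest to $h_i(\gamma-t)$ gives
\[
Z(t;U_i)\ll\sum_me_mN_{h_i}(t+m/h_i).
\]
By Lemma \ref{zeros} this has norm $\ll\ell/h_i+q/\log q$. Summing over $i$ completes the proof.
\end{proof}

For sharp cut-offs we write $b=\log X$ and $V_b(u)=\one_{u\le b}(1-\chi_{\epsilon\ell}(u))$. The use of the Brun--Titchmarsh inequality in the next lemma follows Goldston \cite{Gol}.

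\begin{lem}\label{sharp}
For $X\ge T^\epsilon$ and $t\in[T,2T]$, with $\lambda=\sqrt X/(T\log X)$,
\[
P_X(t)=P(t;\chi_{\epsilon\ell})+i\lambda\frac TtX^{-it}-Z(t;V_b)+O\big(\log(2+\lambda)+\lambda/\ell\big).
\]
\end{lem}

\begin{proof}
We have $P_X(t)=P(t;\chi_{\epsilon\ell})+P(t;V_b)$. Let $H=T(2+\lambda)$ and
\[
U(u)=(1-\chi_{\epsilon\ell}(u))\chi(H(u-b)).
\]
Then $U-V_b$ is bounded and supported in $[b,b+1/H]$. Since $X/H\le\sqrt X\log X$, Brun--Titchmarsh gives $P(t;U-V_b)\ll1$. Trivially $M(t;U-V_b)$ and $Z(t;U-V_b)$ are $O(1)$ as well.

We apply \eqref{EF} to $U$. The derivative of $U(u)/u$ is $H\chi'(H(u-b))/u$ plus a function of total variation $O(1)$. Hence
\[
\widetilde U(y)\ll\frac1{y^2}+\frac1{b|y|}\min\Big(1,\frac H{|y|}\Big).
\]
As $\log H\ll b$, the distant zeros contribute $O(\log(H/T))=O(\log(2+\lambda))$. Finally, integrating by parts,
\[
M(t;V_b)=\frac{X^{1/2-it}}{(\frac12-it)b}+O\Big(\frac1T\int_1^b\frac{e^{u/2}}{u^2}du\Big)=i\lambda\frac TtX^{-it}+O(\lambda/\ell).\qedhere
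\]
\end{proof}

\section{Sharp cut-offs: proof of Theorem \ref{T4}}

\subsection{The maximal inequality}
We use the Carleson--Hunt theorem \cite{Hunt} in the following form. If $\omega\in C_c^\infty(\R)$ and $q\ge2$, then, with $C$ absolute,
\begin{equation}\label{CH}
\int_\R\sup_b\Big|\int_{-\infty}^b\omega(u)e^{-itu}du\Big|^qdt\le(Cq)^q\int_\R\Big|\int_\R\omega(u)e^{-itu}du\Big|^qdt.
\end{equation}
For the real line see \cite[\S6.3]{Gra}. The distributional estimate there gives restricted weak type $(q,q)$ with constant $O(q)$, and interpolation between $q/2$ and $2q$ gives the stated growth in $q$.

\begin{prop}\label{max}
For $q\ge2$ we have $\big\|\sup_{\epsilon\ell\le b\le3\ell}|Z(\cdot\,;V_b)|\big\|_q\ll q$.
\end{prop}

\begin{proof}
Take $q$ even and put $\delta=\ell/q$. For integers $0\le\nu\le3q$ let
\[
U_\nu(u)=(1-\chi_{\epsilon\ell}(u))\big(\chi(u/\delta-\nu)-\chi(u/\delta-\nu+1)\big).
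\]
Then $V_b=\sum_\nu\one_{u\le b}U_\nu$, and $U_\nu$ vanishes unless $\nu-\frac12<u/\delta<\nu+1$. So for each $b$, all but at most two of the summands equal $U_\nu$ or $0$. By \eqref{window}, $Z(t;U_\nu)\ll N_\delta(t)/q$. It follows that
\begin{equation}\label{split}
\sup_b|Z(t;V_b)|\ll N_\delta(t)+\max_\nu Z^*_\nu(t),\qquad Z_\nu^*(t)=\sup_b|Z(t;\one_{u\le b}U_\nu)|.
\end{equation}

We claim that $\int_\R N_\delta^q\,dt\le(Cq)^qT$. On $[0,4T]$ this follows from Lemma \ref{zeros}. Elsewhere $N_\delta\ll q$ by \eqref{Ntriv}, and $\int_\R N_\delta\ll T\ell/\delta=qT$.

Now apply \eqref{CH} with $\omega(u)=u^{-1}U_\nu(u)\sum_{T/2\le\gamma\le3T}e^{i\gamma u}$. We obtain
\[
\int_\R(Z_\nu^*)^q\,dt\le(Cq)^q\int_\R|Z(t;U_\nu)|^qdt\le(C'q)^qT.
\]
Summing over $\nu$ costs a factor $(3q+1)^{1/q}\ll1$ in the norm. Thus both terms in \eqref{split} have norm $O(q)$.
\end{proof}

For $T^\epsilon\le X\le T^2\ell^2$ we have $\lambda\ll1$. Lemma \ref{sharp} and Proposition \ref{max} then give
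\begin{equation}\label{maxP}
\Big\|\max_{T^\epsilon\le X\le T^2\ell^2}|P_X-P(\cdot\,;\chi_{\epsilon\ell})|\Big\|_q\ll q.
\end{equation}
Theorem \ref{T4} follows from Chebyshev's inequality, with $q$ a small multiple of $y$. Since $\chi_{\epsilon\ell}$ is admissible, Proposition \ref{smooth} and \eqref{maxP} also give
\begin{equation}\label{tail}
\|P_X-S_h\|_q\ll q+\ell/h\qquad(T^\epsilon\le X\le T^2\ell^2,\ 0<h\le\epsilon\ell).
\end{equation}

\subsection{Tilted measures}
The inequality \eqref{CH} is not available for tilts. In its place we decompose the jump of the weight dyadically.

\begin{prop}\label{sharptilt}
Let $0<h\le\epsilon\ell$, $q\ge2$, and let $\mu$ be a tilt. For $T^\epsilon\le X\le T^{1-\epsilon}$ we have $\|P_X-S_h\|_{q,\mu}\ll q+\ell/h$. Moreover
\[
\Big(\int_\epsilon^2\|P_{T^\alpha}-S_h\|_{q,\mu}^q\,d\alpha\Big)^{1/q}\ll q+\ell/h.
\]
\end{prop}

\begin{proof}
Let $T^\epsilon\le X\le T^2$. For $j\ge0$ put
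\[
\delta_j=2^{-j-1}\epsilon\ell,\qquad\psi_j(u)=\chi\Big(\frac{u-b}{\delta_j}\Big),\qquad\phi_j=\psi_j-\psi_{j+1},\qquad Z_j=Z(t;\phi_j).
\]
Thus $\phi_j(u)=\phi((u-b)/\delta_j)$ with $\phi(x)=\chi(x)-\chi(2x)$. Let $J\ll\ell$ be least such that $\delta_J\le X^{-1/2}$. Counting integers gives $P_X(t)=P(t;\psi_J)+O(1)$.

For $j<J$ we have $\delta_j>1/T$, and two integrations by parts give $M(t;\phi_j)\ll e^{\delta_j/2}/(\delta_jT)$, where $e^{\delta_j/2}\le T^{1/8}$. Using \eqref{window} for the distant zeros in \eqref{EF}, we find
\begin{equation}\label{Zj}
P(t;\phi_j)=-Z_j+O\big((\delta_jT)^{-1}+T^{-\epsilon}\big).
\end{equation}
Therefore
\[
P_X(t)=P(t;\psi_0)+\sum_{j<J}Z_j+O(1).
\]
The weight $\psi_0$ is admissible, with (ii) again following from two integrations by parts. By Proposition \ref{smooth} it suffices to show that $\sum_{j<J}|Z_j|$ has norm $O(q)$.

By \eqref{window} and Lemma \ref{zeros}, $\|Z_j\|_{2q-2,\mu}\ll1+2^{-j}q$. We shall prove that
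\begin{equation}\label{decay}
\|Z_j\|_{2,\mu}\ll2^{-\epsilon j/6}.
\end{equation}
For the first assertion we need this for $j<J$. For the second we prove it for all $j$, with norms taken with respect to $d\mu\,d\alpha$. Granting \eqref{decay}, the inequality $\|Z_j\|_{q,\mu}^q\le\|Z_j\|_{2,\mu}\|Z_j\|_{2q-2,\mu}^{q-1}$ gives
\[
\sum_j\|Z_j\|_{q,\mu}\ll\sum_{j\ge0}2^{-\epsilon j/(6q)}(1+2^{-j}q)\ll q,
\]
as required.

Suppose first that $X\le T^{1-\epsilon}$ and $j<J$. Then $P(t;\phi_j)$ has length at most $T^{1-\epsilon/2}$. By Brun--Titchmarsh, the primes in it satisfy $\sum1/p\ll2^{-j}$, and the higher prime powers contribute $O(2^{-j}+X^{-1/6})$ pointwise. Lemma \ref{tilt} with $m=1$, together with \eqref{Zj}, gives $\|Z_j\|_{2,\mu}\ll2^{-j/2}+T^{-\epsilon/6}$. This implies \eqref{decay}, since $2^j\le T$.

For the average, let $U=\chi_{6\ell}-\chi_{\epsilon\ell}$, which equals $1$ on the support of each $\phi_j$. By \eqref{window}, $Z(t;U)\ll N_\ell(t)$. With $\omega(u)=u^{-1}U(u)\sum_{T/2\le\gamma\le3T}e^{i\gamma u}$, we have
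\[
Z_j=\int\omega(u)e^{-itu}\phi\Big(\frac{u-b}{\delta_j}\Big)du,
\]
which is a convolution in $b$. Plancherel's theorem yields
\[
\int_{\epsilon\ell}^{2\ell}|Z_j|^2db\ll\delta_j^2\int_\R N_\ell(t+y)^2|\widehat\phi(\delta_jy)|^2dy.
\]
By Lemma \ref{zeros} the $\mu$-integral of the right side is $O(\delta_j)$. As $db=\ell\,d\alpha$, we get $\iint|Z_j|^2d\mu\,d\alpha\ll2^{-j}$, which implies \eqref{decay}.
\end{proof}

\section{Moment formulae: proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{The Gaussian range}
Put $n=2k$. Let $F(\xi)$ be $|\xi|^n$, with $n$ even, or $(\F\xi)^n$. Accordingly let $[\xi]$ be $|\xi|$ or $|\F\xi|$, and let $R^n$ be $k!L^k$ or $c_kL^k$. Then $R\asymp\sqrt{nL}$. Take $h=\epsilon\ell/(40n)$, $S=S_h$ and $B=P_X-S$. Taylor's theorem gives
\begin{equation}\label{taylor}
F(P_X)=F(S)+\partial F(S)B+\overline\partial F(S)\overline B+O\big(n^2|B|^2([S]+|B|)^{n-2}\big),
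\end{equation}
with no error term if $n=1$. By \eqref{tail} and \eqref{modeltail}, $\|B\|_{n+1}\ll n$, both for $\E$ and for $\E^*$. By Lemma \ref{transfer}, the first three terms on the right of \eqref{taylor} have the same mean under $\E$ and $\E^*$, up to $O(T^{-1/10})$.

Since $\sum_{p\le e^h}1/p\le L$, for $j\in\N$ we have
\[
\E^*|S|^{2j}\le j!L^j,\qquad\E^*(\F S)^{2j}=4^{-j}\binom{2j}j\E^*|S|^{2j}\le c_jL^j.
\]
Taking $j=\lceil k\rceil$ and using Stirling's formula gives $\|[S]\|_n\le R(1+O(1/n))$ in the model. Lemma \ref{transfer} gives the same for $\E$. By H\"older's inequality, the error term in \eqref{taylor} has mean
\[
\ll n^4R^{n-2}\exp(Cn^2/R)\ll R^nk^3/L
\]
in both settings, because $k^3\le L$. Hence $\E F(P_X)=\E^*F(P_X)+O(R^nk^3/L)$.

As $\sum_{p\le X}1/p=L+O(1)$, Lemma \ref{model} gives \eqref{mgf} in the model with $\cL=L$. Lemma \ref{cauchy} then shows that $\E^*F(P_X)=R^n(\one_{k\in\N}+O(k/L))$. This proves Theorem \ref{T1}.

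For Corollary \ref{BV}, write $P=P(\cdot\,;V)$ and take instead
\[
S=\sum_{p\le T^{1/(40n)}}V(\log p)p^{-1/2-it},\qquad B=P-S.
\]
The terms of $B$ beyond $T^{1/(40n)}$ have $L^n$ norm $O_k(1)$, by partial summation and Theorem \ref{T4}. So do the remaining prime powers, by Lemma \ref{tilt}. Also $\|S\|_n\ll_k1+\sigma$, and the same bounds hold in the model. The argument above gives $\E|P|^n=\E^*|P|^n+O_k((1+\sigma)^{n-2})$. We finish with Lemma \ref{model} and Cauchy's formula, on circles whose radius is a small multiple of $1/(1+\sigma)$.

\subsection{The transition}
Fix $k\in\N$. Let $S=S_h$ with $h=\epsilon\ell/(80k)$, and let $M_0=i\lambda(T/t)X^{-it}$. We claim that, uniformly for $X\ge T^\epsilon$,
\begin{equation}\label{approx}
\|P_X-S-M_0\|_{2k}=o(\sqrt L+\lambda).
\end{equation}
By Lemma \ref{sharp} and Proposition \ref{smooth}, only $Z(t;V_b)$ needs attention. For $X\le T^3$ it has bounded norm by Proposition \ref{max}. For $X>T^3$, the bound $\widetilde V_b(y)\ll\min(\log b,1/|y|)$ gives $Z(t;V_b)\ll b^2$, whereas $\lambda\ge X^{1/6}/b$. This proves \eqref{approx}.

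Now expand
\[
|S+M_0|^{2k}=\sum_{j,j'=0}^k\binom kj\binom k{j'}M_0^j\,\overline{M_0}^{\,j'}S^{k-j}\,\overline S^{\,k-j'}.
\]
Each term is a combination of the functions $(T/t)^{j+j'}(X^{j-j'}m/m')^{-it}$ with $m,m'\le T^{\epsilon/80}$. Unless $j=j'$ and $m=m'$, the frequency is $\gg T^{-\epsilon/80}$ in modulus. Integrating by parts, we obtain
\[
\E|S+M_0|^{2k}=\sum_{j=0}^k\binom kj^2\lambda^{2j}\,\E^*|S|^{2(k-j)}\int_1^2\frac{dx}{x^{2j}}+O\big((1+\lambda)^{2k}T^{-1/2}\big).
\]
Here $\E^*|S|^{2(k-j)}\sim(k-j)!L^{k-j}$, so the sum is $\asymp(\sqrt L+\lambda)^{2k}$. Theorem \ref{T2} follows from \eqref{approx} and Minkowski's inequality. For its last assertion, note that the terms $j\ge1$ are $o(L^k)$ exactly when $\lambda^2=o(L)$.

\section{High moments: proof of Theorem \ref{T3}}

Let $P$ be the polynomial in question and $V$ its weight. Put $\cL=\log\log X$ in case (a), and $\cL=L$ otherwise. In each case $\sum_pV(\log p)^2/p=\cL+O(1)$; in (a) this holds because $v(x)=1+O(\sqrt x)$.

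By Lemma \ref{cauchy}, Theorem \ref{T3} follows from the next proposition. For (c), one integrates the Cauchy estimates of that lemma over $\alpha$.

\begin{prop}
There is $r_0>0$ such that, for $T^{-1/20}\le r\le r_0$ and $|z|,|w|\le r$, the estimate \eqref{mgf} holds in cases (a) and (b). In case (c) it holds with the left side replaced by the integral of its modulus over $\alpha\in[\epsilon,2]$.
\end{prop}

\begin{proof}
Write $\langle\xi\rangle=z\xi+w\overline\xi$ and $\kappa=(z+\overline w)/2$, so that $|e^{\langle\xi\rangle}|=|e^{\kappa\xi}|^2$. For $j\ge1$ put
\[
h_j=4^{-j}\epsilon\ell/100,\qquad\Delta_j=S_{h_j}-S_{h_{j+1}},\qquad B_j=P-S_{h_j}.
\]
Note that $S_{h_j}=0$ for large $j$. In case (c) only the $B_j$ depend on $\alpha$, and up to \eqref{key} every integral over $t$ is understood to be taken over $\alpha$ as well.

Propositions \ref{smooth} and \ref{sharptilt} and Lemma \ref{tilt} give, for every tilt $\mu$,
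\begin{equation}\label{inputs}
\|B_j\|_{q,\mu}\ll q+4^j\quad(q\ge1),\qquad\|\Delta_j\|_{q,\mu}\ll\sqrt q\quad(1\le q\le4^{j+1}).
\end{equation}
Expanding the exponential and using $(q+4^j)^q/q!\le e^{q+4^j}$, we deduce for small $r_0$ that
\begin{equation}\label{expB}
\int e^{4r|B_j|}d\mu\ll e^{4^j}.
\end{equation}

Let $E_j(\xi)=\sum_{m\le K}\xi^m/m!$ with $K=2^j$. The identity $1-e^{-\xi}E_j(\xi)=\int_0^\xi e^{-s}s^Kds/K!$ gives
\begin{equation}\label{trunc}
|e^{-\xi}E_j(\xi)-1|\le3^{-2^j}\min(1,3|\xi|^2)\qquad(|\xi|\le2^j/10).
\end{equation}
Define
\[
W_j=\prod_{i\ge j}E_i(\langle\Delta_i\rangle),\qquad D_j=\prod_{i\ge j}E_i(\kappa\Delta_i),\qquad\cG_j=\{t:20r|\Delta_i|\le2^i\text{ for all }i\ge j\}.
\]
On $\cG_j$, \eqref{trunc} gives $|W_j|\asymp|e^{\langle S_{h_j}\rangle}|\asymp|D_j|^2$.

The polynomial $D_j$ has length at most $\exp(\sum_i2^ih_i)\le T^{\epsilon/100}$. The functions $\chi_{h_i}-\chi_{h_{i+1}}$ are non-negative with sum at most $1$. So $D_j$ defines a tilt $\mu_j$, with $d_p=|\kappa V(\log p)|p^{-1/2}$ for $p\le T^\epsilon$ and $d_p=0$ otherwise. For $f\ge0$ we thus have
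\[
\E[|D_j|^2f]\ll e^{|\kappa|^2\cL}\int f\,d\mu_j.
\]
We claim that
\begin{equation}\label{key}
\E|\mathcal E|\ll r^2e^{|\kappa|^2\cL},\qquad\text{where}\quad\mathcal E=e^{\langle P\rangle}-(1+\langle B_1\rangle)W_1.
\end{equation}

On $\cG_1$, \eqref{trunc} and Taylor's theorem for $e^{\langle B_1\rangle}$ give
\[
\mathcal E\ll r^2|D_1|^2\Big(|B_1|^2e^{2r|B_1|}+(1+|B_1|)\sum_{i\ge1}2^{-i}|\Delta_i|^2\Big).
\]
The bracket has bounded $\mu_1$-integral by \eqref{inputs}, \eqref{expB} and Cauchy--Schwarz. So the contribution of $\cG_1$ is acceptable.

The complement of $\cG_1$ is the union of the sets $\cG_{j+1}\setminus\cG_j$ with $j\ge1$. On such a set, since $|E_i(\xi)|\le(1+|\xi|)^{2^i}$, we have $\mathcal E\ll|D_{j+1}|^2Y_j$, where
\[
Y_j=e^{2r|B_{j+1}|}+(1+|B_1|)\prod_{i\le j}(1+|\Delta_i|)^{2^i}.
\]
Write $\mu=\mu_{j+1}$. H\"older's inequality with exponents $2^i$, together with \eqref{inputs}, gives
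\[
\Big\|\prod_{i\le j}(1+|\Delta_i|)^{2^i}\Big\|_{4,\mu}\ll\prod_{i\le j}\big\|1+|\Delta_i|\big\|_{4^{i+1},\mu}^{2^i}\le\prod_{i\le j}(C2^i)^{2^i}\le e^{C'4^j}.
\]
With \eqref{expB} this shows that $\|Y_j\|_{2,\mu}\le e^{C4^j}$. On the other hand,
\[
\mu(\cG_{j+1}\setminus\cG_j)\le\big(20r2^{-j}\|\Delta_j\|_{2\cdot4^j,\mu}\big)^{2\cdot4^j}\le(Cr)^{2\cdot4^j}.
\]
By Cauchy--Schwarz, the complement of $\cG_1$ contributes
\[
\ll e^{|\kappa|^2\cL}\sum_{j\ge1}(Cr)^{4^j}\ll r^4e^{|\kappa|^2\cL}
\]
if $r_0$ is small. This proves \eqref{key}.

The proof of \eqref{key} used only \eqref{inputs} and the bounded mass of tilts. Both hold in the model, by Lemma \ref{tilt} and \eqref{modeltail}, so \eqref{key} holds with $\E^*$ in place of $\E$.

Finally, $W_1$ is a combination of terms $(m/m')^{-it}$ with $m,m'\le T^{\epsilon/100}$. For small $r_0$, the moduli of its coefficients sum to at most $\prod_i(1+\pi(e^{h_i}))^{2^i}\le T^{\epsilon/100}$. For each individual $P$ we have $\|B_1\|_2\ll1$, by Proposition \ref{smooth} or \eqref{tail}. By Lemma \ref{transfer}, the means of $(1+\langle B_1\rangle)W_1$ under $\E$ and $\E^*$ differ by $O(T^{-1/10})=O(r^2)$. Therefore
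\[
\E e^{\langle P\rangle}-\E^*e^{\langle P\rangle}\ll r^2e^{|\kappa|^2\cL},
\]
in case (c) after integrating the modulus over $\alpha$. Lemma \ref{model} completes the proof.
\end{proof}

\end{document}
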